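\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mY}{\mathcal{Y}}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Relaxation limit of the Euler system with large data]{Sharp global convergence rates in the relaxation limit for the compressible Euler system with large data}
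\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31; 35B25; 35B40; 76N10}
\keywords{Compressible Euler system; Relaxation limit; Large data; Convergence rate; Uniformly local spaces}

\begin{abstract}
We consider the damped compressible Euler system in $\R^d$ ($d\ge1$) with any pressure law such that $p'>0$. For ill-prepared data of arbitrary size, away from vacuum, we prove that the classical solution is global once the relaxation time $\e$ is small. The data are taken in uniformly local Sobolev spaces and need not have a limit at infinity. The density stays within $C\e(1+t)^{-1/2}$ of the solution of the filtration equation, and both exponents are optimal. For data in $H^m$, we remove the smallness assumption from the error estimates of Crin-Barat, Peng and Shou, and we obtain an expansion with remainder $\mathcal O(\e^2)$ without preparing the data. Finally, for initial velocities that are larger by a further factor $\e^{-1}$, we give a necessary and sufficient condition for the densities to remain bounded, and we identify the limit.
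\end{abstract}

\maketitle

\section{Introduction}

A gas moving through a porous material loses momentum by friction. When the friction is strong, inertia should become negligible and the density should diffuse. The diffusion equation has global smooth solutions for all bounded data away from vacuum, whereas the equations of gas dynamics can form shocks. This paper shows that strong friction transfers the global regularity of the former to the latter, and measures the distance between the two for all times.

\subsection{The compressible Euler system with damping}
The density $\rho>0$ and the velocity $v$ of the gas satisfy, in $\R^+\times\R^d$,
\[
\pa_t\rho+\dive(\rho v)=0,\qquad \pa_t(\rho v)+\dive(\rho v\otimes v)+\na p(\rho)=-\frac{\rho v}{\e},
\]
with data $(\rho_0^\e,v_0^\e)$. Throughout the paper, $m$ is an integer and
\begin{equation}\label{hyp}
d\ge1,\qquad m\ge[\tfrac d2]+2,\qquad p\in C^\infty(0,\infty),\qquad p'>0 .
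\end{equation}
In the diffusive variables $(\rho^\e,u^\e)(t,x):=(\rho,v/\e)(t/\e,x)$ and $q^\e:=\rho^\e u^\e$, the problem is
\begin{equation}\label{E}
\begin{cases}
\pa_t\rho^\e+\dive q^\e=0,\\
\e^2\pa_tq^\e+\e^2\dive(q^\e\otimes u^\e)+\na p(\rho^\e)=-q^\e,\\
(\rho^\e,u^\e)|_{t=0}=(\rho^\e_0,v^\e_0/\e).
\end{cases}
\end{equation}
Setting $\e=0$ in the equations gives the filtration equation and Darcy's law,
\begin{equation}\label{F}
\pa_t\rho^*-\Delta p(\rho^*)=0,\qquad \rho^*|_{t=0}=\rho_0^*,\qquad q^*:=-\na p(\rho^*).
\end{equation}
When $v_0^\e$ has size one, the initial momentum $q_0^\e:=\rho_0^\e v_0^\e/\e$ has size $\e^{-1}$ and is far from satisfying Darcy's law. Such data are called \emph{ill-prepared}.

\subsection{Literature on the relaxation limit}
In one dimension, the limit was justified for weak solutions by Marcati and Milani \cite{MM}, and for large $BV$ isothermal flows by Junca and Rascle \cite{JR}, who used a stream function. The related convergence to diffusion waves as $t\to\infty$ is due to Hsiao and Liu \cite{HL}; see Zhao \cite{Zhao} for strong waves. Lattanzio and Tzavaras \cite{LT} obtained rates on bounded time intervals by relative entropy.

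For small perturbations of a constant state in $\R^d$, Coulombel and Goudon \cite{CG} and Lin and Coulombel \cite{LC} constructed global classical solutions uniformly in $\e$. Rates that are uniform in time were then found by Li, Peng and Zhao \cite{LPZ} for $d=1$, and by Crin-Barat and Danchin \cite{CBD} in critical Besov spaces. Our starting point is the work of Crin-Barat, Peng and Shou \cite{CPS}. For ill-prepared data that are small in $H^m$, they prove an $\mathcal O(\e)$ error estimate in $H^{m-1}$ \cite[Theorem 2.1]{CPS}. If the data are also well-prepared, they obtain an expansion with remainder $\mathcal O(\e^2)$ in $H^{m-2}$ \cite[Theorem 2.2]{CPS}.

For fixed $\e$, large solutions may blow up, as shown by Sideris, Thomases and Wang \cite{STW}. Peng \cite{Peng} proved that large Sobolev perturbations of a constant state give global solutions for small $\e$ in the isothermal case, where \eqref{F} is the linear heat equation. This was recently extended to the isothermal Euler--Poisson system by Choi and Jung \cite{CJ} on $\mathbb T^d$, $2\le d\le4$, and by Peng, Shou and Xu \cite{PSX} on $\R^d$, $d\le5$, with $\mathcal O(\e)$ rates. We know of no corresponding result in several dimensions for a nonlinear pressure, nor for data with no prescribed behavior at infinity.

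\subsection{Aims of the paper}
We address the following question: \textit{does the relaxation limit hold, with a rate that is uniform in time, for every pressure law and all bounded smooth data away from vacuum?} We show that it does, and we find the optimal rate (Theorem \ref{T1}). We then deduce that the error estimates of \cite[Theorem 2.1]{CPS} hold without smallness, and that the $\mathcal O(\e^2)$ expansion needs no preparation of the velocity (Theorem \ref{T2}). Lastly, we describe the limit at the critical size $v_0^\e\sim\e^{-1}$ (Theorem \ref{T3}). We do not treat vacuum, or the Euler--Maxwell system that is also studied in \cite{CPS}.

\section{Main results}

\subsection{Large data without a far-field state}
For an integer $k\ge0$ and a length $r>0$, we set
\[
\|f\|_{H^k_\ul}:=\sup_{y\in\R^d}\|f\|_{H^k(B(y,1))},\qquad \|f\|_{k,r}:=\|f(r\,\cdot)\|_{H^k_\ul},\qquad R(t):=\sqrt{1+t}.
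\]
For $r\ge1$, the norm $\|\cdot\|_{m-1,r}$ controls those of $L^\infty$ and $H^{m-1}_\ul$, uniformly in $r$ (Lemma \ref{Ltools}). Given $M\ge1$, let $\mD_M$ be the set of pairs $(\rho_0,v_0)$ such that
\[
M^{-1}\le\rho_0\le M,\qquad |v_0|\le M,\qquad \|\na(\rho_0,v_0)\|_{H^{m-1}_\ul}\le M .
\]
This allows periodic data, fronts joining different states, and data that oscillate on all large scales. Solutions are understood in the classes of Propositions \ref{Ploc} and \ref{Pfil}.

\begin{theorem}\label{T1}
Assume \eqref{hyp} and let $M\ge1$. There exist $\e_0\in(0,1]$ and $C>0$, depending only on $d,m,p,M$, such that the following holds for $0<\e\le\e_0$ and $(\rho_0^\e,v_0^\e)\in\mD_M$. Problem \eqref{E} has a unique global classical solution. It satisfies $\frac1{2M}\le\rho^\e\le2M$ and
\begin{equation}\label{T1a}
\|\na(\rho^\e,\e u^\e)(t)\|_{m-1,R(t)}\le \frac{C}{R(t)},\qquad
\|u^\e(t)\|_{L^\infty}\le \frac M\e e^{-t/\e^2}+\frac C{R(t)} .
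\end{equation}
If $(\rho_0^*,0)\in\mD_M$, then, for all $t\ge0$,
\begin{equation}\label{T1b}
\|(\rho^\e-\rho^*)(t)\|_{m-1,R(t)}\le C\Big(\|\rho^\e_0-\rho_0^*\|_{H^{m-1}_\ul}+\frac{\e}{\sqrt{1+t}}\Big).
\end{equation}
The last term is optimal: there exist $(1,v_0)\in\bigcup_M\mD_M$ and $c>0$ such that, for $\rho_0^\e=\rho_0^*=1$, $v_0^\e=v_0$ and all small $\e$,
\begin{equation}\label{T1c}
\|(\rho^\e-\rho^*)(t)\|_{L^\infty}\ge\frac{c\,\e}{\sqrt{1+t}}\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

Scaling turns the existence statement into one that holds for every $\e$.

\begin{cor}\label{C1}
For each $M\ge1$ there is $\delta_0=\delta_0(d,m,p,M)>0$ such that, for any $\e>0$, the solution of \eqref{E} is global whenever
\begin{equation}\label{slow}
M^{-1}\le\rho^\e_0\le M,\qquad |v^\e_0|\le M,\qquad \e\|\na(\rho^\e_0,v^\e_0)\|_{m-1,\e}\le\delta_0 .
\end{equation}
\end{cor}

\begin{remark}
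Thus the amplitude can be arbitrary, provided that the data vary little over distances of order $\e$. Condition \eqref{slow} is invariant under the scaling \eqref{scal} below. Rescaling one blow-up solution from \cite{STW} shows that, in general, $\delta_0$ cannot be replaced by a quantity tending to infinity as $\e\to0$.
\end{remark}

\begin{remark}
By \eqref{T1b} with $\rho_0^*=\rho_0^\e$, the density stays within $C\e$ of $[\inf\rho_0^\e,\sup\rho_0^\e]$. It is therefore enough to assume $p'>0$ on a fixed compact interval containing the values of the initial densities.
\end{remark}

\subsection{Large data in Sobolev spaces}
We write $L^aH^k$ for $L^a(\R^+;H^k)$, and
\begin{gather*}
\|f\|_{Z^k}:=\|f\|_{L^\infty H^k}+\|\na f\|_{L^2H^k},\qquad \delta_\e:=\e+\|\rho_0^\e-\rho_0^*\|_{H^{m-1}},\\
\tau:=t/\e^2,\qquad q_I^\e:=e^{-\tau}q_0^\e .
\end{gather*}
The corrector $(\rho_1^\e,q_1^\e)$ is defined by
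\begin{equation}\label{corr}
\pa_t\rho_1^\e+\dive q_1^\e=0,\quad q_1^\e=-\na\big(p'(\rho^*)\rho_1^\e\big),\quad \rho_1^\e|_{t=0}=\rho_0^\e-\rho_0^*-\e\dive(\rho_0^\e v_0^\e),
\end{equation}
and the initial layer of the momentum by
\[
q_L^\e:=e^{-\tau}\big(q_0^\e+\na p(\rho_0^*)\big)-(e^{-\tau}-e^{-2\tau})\dive(\rho_0^\e v_0^\e\otimes v_0^\e).
\]

\begin{theorem}\label{T2}
Assume \eqref{hyp}, let $M\ge1$, and suppose that
\[
\rho_0^\e,\ \rho_0^*\ge M^{-1},\qquad \|(\rho_0^\e-1,v_0^\e)\|_{H^m}\le M,\qquad \|\rho_0^*-1\|_{H^m}\le M.
\]
There exist $\e_1,C>0$, depending only on $d,m,p,M$, such that for $0<\e\le\e_1$ the solution of \eqref{E} is global and satisfies
\begin{gather}
\|(\rho^\e-1,\e q^\e)\|_{L^\infty H^m}+\|\na\rho^\e\|_{L^2H^{m-1}}+\|q^\e\|_{L^2H^m}\le C,\label{T2a}\\
\|\rho^\e-\rho^*\|_{Z^{m-1}}+\|q^\e-q^*-q_I^\e\|_{L^2H^{m-1}}\le C\delta_\e,\label{T2b}\\
\|\rho^\e-\rho^*-\rho_1^\e-\e^2\dive q_I^\e\|_{Z^{m-2}}+\|q^\e-q^*-q_1^\e-q_L^\e\|_{L^2H^{m-2}}\le C\delta_\e^2.\label{T2c}
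\end{gather}
If moreover $\rho_0^\e-\rho_0^*\in\dot H^{-1}$, then
\begin{equation}\label{T2d}
\|\rho^\e-\rho^*\|_{L^2L^2}\le C\big(\|\rho_0^\e-\rho_0^*\|_{\dot H^{-1}}+\e\big).
\end{equation}
\end{theorem}

Estimates \eqref{T2b} and \eqref{T2d} are the conclusions of \cite[Theorem 2.1]{CPS}, in the same norms and at the same regularity. Estimate \eqref{T2c} extends the $\mathcal O(\e^2)$ bounds of \cite[Theorem 2.2]{CPS} to large ill-prepared data.

\begin{remark}
Let $\rho_0^\e=\rho_0^*=\rho_0$ and $v_0^\e=v_0$ be fixed. Then $\varrho:=\rho_1^\e/\e$ does not depend on $\e$, and \eqref{T2c} gives $\e^{-1}(\rho^\e-\rho^*)(t)\to\varrho(t)$ in $H^{m-2}$ for each $t>0$. Hence $\|\rho^\e-\rho^*\|_{L^\infty H^{m-2}}$ is exactly of order $\e$ if $\dive(\rho_0v_0)\not\equiv0$, and is $\mathcal O(\e^2)$ otherwise.
\end{remark}

\subsection{Velocities of critical size}
During the initial layer a particle travels a distance of about $\e|v_0^\e|$. The layer therefore changes the density at leading order when $v_0^\e=\xi/\e$ for a fixed vector field $\xi$. Set
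\[
D(s):=\inf_{x\in\R^d}\det\big(\mathrm{Id}+s\na\xi(x)\big).
\]

\begin{theorem}\label{T3}
Assume \eqref{hyp}. Let $\rho_0\in H^{m+1}_\ul$ with $\inf\rho_0>0$, let $\xi\in H^{m+2}_\ul$, and take $(\rho_0^\e,v_0^\e)=(\rho_0,\xi/\e)$.

{\rm(i)} Suppose that $D>0$ on $[0,1]$. Then, for small $\e$, the solution of \eqref{E} is global, $\rho^\e$ takes values in a compact subset of $(0,\infty)$ independent of $\e$, and
\[
\sup_{t\ge\e^2\log(1/\e)}\|(\rho^\e-\rho^*)(t)\|_{L^\infty}\le C\e .
\]
Here $\rho^*$ solves \eqref{F} with the datum defined by
\[
\rho_0^*\big(x+\xi(x)\big)=\frac{\rho_0(x)}{\det(\mathrm{Id}+\na\xi(x))}.
\]

{\rm(ii)} Otherwise, the supremum of $\rho^\e$ over its maximal domain of existence tends to $+\infty$ as $\e\to0$.
\end{theorem}

The condition on $D$ is the classical threshold for damped pressureless flow; compare \cite{LiuT}.

\subsection{Strategy of proof}
As in \cite{Peng,CJ,PSX}, the pointwise bounds on $\rho^\e$ come from the maximum principle for $\rho^*$ and an error estimate. In our setting the energy is infinite and $\rho^*$ need not converge as $t\to\infty$. Moreover, $\|\na\rho^*\|_{L^\infty}^2$ is in general of size $1/t$, so Gr\"onwall's lemma on $[0,t]$ would lose a power of $t$ depending on the amplitude.

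We avoid this loss by working at time $t$ on the length scale $\theta R(t)$, with $\theta$ small. There are three ingredients.
\begin{enumerate}
\item A weighted energy estimate controls all derivatives by $\na\rho^\e$ (Lemma \ref{Ldamp}). It uses the cross term of Shizuta and Kawashima \cite{SK} and is a localized damping estimate of the kind used by Mascia and Zumbrun \cite{MZ}.
\item The corrected error $\rho^\e-\rho^*-\e^2\dive q^\e$, which also appears in \cite{CJ}, solves a linear parabolic equation. A localized $H^{-1}$ estimate, playing the role of the stream function of \cite{JR,CPS}, shows that it is weakly small (Lemma \ref{Lweak}). This estimate involves no derivative of the diffusion coefficient.
\item By the De Giorgi--Nash theorem, $\rho^*$ has small oscillation on the scale $\theta R(t)$, whatever its amplitude. By (2) so does $\rho^\e$, and then (1) closes the bootstrap. The principle of borrowing large-scale regularity from a limit equation is that of Avellaneda and Lin \cite{AL}.
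\end{enumerate}
For the rates, we split the error into a part of size $\e$ in $H^{m-1}$ and a part of size $\e^2$ in $H^{m-2}$, and we treat frequencies above $1/\e$ separately. Theorem \ref{T3} follows by crossing the initial layer with the pressureless system and then applying Theorem \ref{T1}.

\section{Preliminaries and toolbox}

From now on we drop the superscript $\e$ and write $v=\e u$. Constants $C,c>0$ never depend on $\e$ or on time. \emph{Rescaling by $\lambda>0$} means the substitution
\begin{equation}\label{scal}
(\rho,\rho^*,u)(t,x)\mapsto(\rho,\rho^*,\lambda u)(\lambda^2t,\lambda x),\qquad \e\mapsto\e/\lambda .
\end{equation}
It preserves \eqref{E} and \eqref{F}. The quantities $v$ and $\e^2\dive q$ transform like $\rho$.

For $y\in\R^d$ and $0\le\mu\le1$ we use the weight and the norms
\[
\omega(x):=\exp\big(-\mu\sqrt{1+|x-y|^2}\big),\qquad \|f\|_{H^k_\omega}^2:=\sum_{|\alpha|\le k}\int\omega|\pa^\alpha f|^2\,dx .
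\]
Note that $|\na\omega|\le\mu\omega$. For $\mu=0$ this is the $H^k$ norm. For fixed $\mu>0$, the quantity $\sup_y\|f\|_{H^k_\omega}$ is equivalent to $\|f\|_{H^k_\ul}$.

\begin{lemma}\label{Ltools}
We have $H^{m-1}_\ul\hookrightarrow C^{1/4}$, and $\|f\|_{L^\infty}\le C\|f\|_{m-1,r}$ for all $r>0$. There is $C_1\ge1$ such that, for $0<s\le r$,
\begin{equation}\label{mono}
C_1^{-1}\|f\|_{m-1,s}\le\|f\|_{m-1,r}\le C_1(r/s)^{m-1}\|f\|_{m-1,s}.
\end{equation}
For $0\le k\le m-1$ and $1\le|\alpha|\le m$, uniformly in $y$ and $\mu$,
\begin{equation}\label{prod}
\begin{gathered}
\|fg\|_{H^k_\omega}\le C\|f\|_{H^{m-1}_\ul}\|g\|_{H^k_\omega},\qquad
\|[\pa^\alpha,f]g\|_{L^2_\omega}\le C\|\na f\|_{H^{m-1}_\ul}\|g\|_{H^{|\alpha|-1}_\omega},\\
\|fg\|_{H^m_\omega}\le C\|f\|_{H^m_\ul}\|g\|_{H^m_\omega},\qquad
\|f\otimes f\|_{H^m_\omega}\le C\|f\|_{L^\infty}\|f\|_{H^m_\omega}.
\end{gathered}
\end{equation}
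In the first line, the subscripts $\ul$ and $\omega$ on the right may be exchanged.
\end{lemma}

\begin{proof}
The embeddings hold because $m-1\ge\frac{d+1}2$. In \eqref{mono} we may take $r=1$. The upper bound follows by covering a unit ball with $Cs^{-d}$ balls of radius $s$. For the lower bound, let $j\le m-1$ and $\ell=2(m-1)/j\in[2,\infty]$. Since $j\ge d/\ell$, the H\"older and Sobolev inequalities give
\[
s^{j-\frac d2}\|\na^jf\|_{L^2(B(y,s))}\le Cs^{j-\frac d\ell}\|\na^jf\|_{L^\ell(B(y,1))}\le C\|f\|_{H^{m-1}_\ul}.
\]
On a unit cube, the inequalities \eqref{prod} are the usual Sobolev product and Moser estimates. We square them and sum over a tiling, using that $\omega$ varies by a bounded factor on each cube.
\end{proof}

We also use without comment that smooth functions preserve $H^k_\ul$ for $k\ge m-1$, and that $\na G(f)=G'(f)\na f$ can be estimated by \eqref{prod}. The next two statements are classical.

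\begin{prop}[\cite{Kato}, {\cite[Chapter 2]{Majda}}]\label{Ploc}
Let $(\rho_0,v_0)\in H^m_\ul$ with $\inf\rho_0>0$. Then \eqref{E} has a unique solution in $L^\infty(0,T;H^m_\ul)\cap C([0,T];H^m_{\rm loc})$ with $\inf\rho>0$. The time $T>0$ depends only on $d,m,p,\e$, a lower bound for $\rho_0$ and a bound for the norm of the data. If $(\rho_0-1,v_0)\in H^m$, then $(\rho-1,v)$ is continuous with values in $H^m$ for as long as this solution exists.
\end{prop}

\begin{prop}[{\cite[Chapters III and V]{LSU}}]\label{Pfil}
Let $(\rho_0^*,0)\in\mD_M$. Then \eqref{F} has a solution that is continuous for $t\ge0$, smooth for $t>0$, and satisfies $\inf\rho_0^*\le\rho^*\le\sup\rho_0^*$. There are $\nu\in(0,1)$ and $C$, depending only on $d,m,p,M$, such that
\begin{equation}\label{DG}
|\rho^*(t,x)-\rho^*(t,x')|\le C\Big(\frac{|x-x'|}{R(t)}\Big)^\nu .
\end{equation}
\end{prop}

Inequality \eqref{DG} is the De Giorgi--Nash estimate \cite[Chapter III, Theorem 10.1]{LSU} for the uniformly parabolic equation $\pa_t\rho^*=\dive(p'(\rho^*)\na\rho^*)$. For $t\le1$ one uses the estimate up to the initial time, the datum being Lipschitz. For $t\ge1$ one uses the interior estimate after rescaling by $\sqrt t$. Uniqueness of $\rho^*$ follows from the next lemma.

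\begin{lemma}\label{LH-1}
Let $\mu>0$, $\phi=\omega^{1/2}$ and $T\le1$. Let $a$ be measurable with $0<a_-\le a\le a_+$. If $W,F$ are bounded and $\pa_tW-\Delta(aW)=\dive\dive F$ on $(0,T)\times\R^d$, then
\[
\sup_{[0,T]}\|\phi W\|_{H^{-1}}^2+\int_0^T\|\phi W\|_{L^2}^2\,dt\le C\Big(\|\phi W(0)\|_{H^{-1}}^2+\int_0^T\|\phi F\|_{L^2}^2\,dt\Big),
\]
where $C$ depends only on $d$ and $a_\pm$.
\end{lemma}

\begin{proof}
The function $z=\phi W$ belongs to $L^2(0,T;L^2)\cap H^1(0,T;H^{-2})$ and solves
\[
\pa_tz=\Delta(az)-2\dive\Big(az\frac{\na\phi}\phi\Big)+az\frac{\Delta\phi}\phi+\phi\dive\dive F .
\]
We test with $\psi=(1-\Delta)^{-1}z$. Since $\Delta\psi=\psi-z$ and $|\na\phi|+|\na^2\phi|\le C\phi$,
\[
\frac12\frac d{dt}\|z\|_{H^{-1}}^2+\int az^2\,dx\le C\|z\|_{L^2}\big(\|z\|_{H^{-1}}+\|\phi F\|_{L^2}\big).
\]
The inequalities of Young and Gr\"onwall conclude the proof.
\end{proof}

\begin{lemma}\label{LHk}
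Let $J$ be an interval with left endpoint $t_0$. Suppose that $a\ge a_->0$ and
\[
\sup_J\|a\|_{H^m_\ul}+\int_J\big(\mu^2+\|\na a\|^2_{H^{m-1}_\ul}\big)\,dt\le L .
\]
For $0\le k\le m-1$, the solution of $\pa_tW-\Delta(aW)=\dive G+f$ satisfies
\[
\sup_J\|W\|_{H^k_\omega}+\|\na W\|_{L^2(J;H^k_\omega)}\le C\big(\|W(t_0)\|_{H^k_\omega}+\|G\|_{L^2(J;H^k_\omega)}+\|f\|_{L^1(J;H^k_\omega)}\big),
\]
with $C=C(d,m,a_-,L)$. If $G=0$, $f=0$ and $J=[t_0,t_1]$ with $\frac14\le t_1-t_0\le1$, then
\begin{equation}\label{smooth}
\|W(t_1)\|_{H^{m-1}_\omega}\le C\|W(t_0)\|_{L^2_\omega}.
\end{equation}
\end{lemma}

\begin{proof}
The problem is well posed in $C(J;L^2_\omega)\cap L^2_{\rm loc}(J;H^1_\omega)$ by the variational theory. For $|\alpha|\le k$,
\[
\pa_t\pa^\alpha W-\dive(a\na\pa^\alpha W)=\dive\big([\pa^\alpha,a]\na W+\pa^\alpha(W\na a)+\pa^\alpha G\big)+\pa^\alpha f .
\]
By \eqref{prod}, the first two terms in the parentheses have $L^2_\omega$ norm at most $C\|\na a\|_{H^{m-1}_\ul}\|W\|_{H^k_\omega}$. Testing with $\omega\pa^\alpha W$ gives
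\begin{align*}
\frac d{dt}\|W\|^2_{H^k_\omega}+a_-\|\na W\|^2_{H^k_\omega}
&\le C\big(\mu^2+\|\na a\|^2_{H^{m-1}_\ul}\big)\|W\|^2_{H^k_\omega}\\
&\quad+C\|G\|^2_{H^k_\omega}+2\|f\|_{H^k_\omega}\|W\|_{H^k_\omega},
\end{align*}
and Gr\"onwall's lemma yields the first estimate. Without sources, this estimate turns an $H^k_\omega$ bound at time $s$ into an $H^{k+1}_\omega$ bound at some time in $[s,s+\frac1{4m}]$. Iterating $m-1$ times and then using the case $k=m-1$ proves \eqref{smooth}.
\end{proof}

Here and below, energy computations at the top order are justified by the usual mollification.

\section{Uniformly local data: Proof of Theorem \ref{T1}}

\subsection{The error equation}
Define
\[
\tilde\rho:=\rho-\rho^*,\qquad W:=\tilde\rho-\e^2\dive q,\qquad a:=\int_0^1p'(\rho^*+s\tilde\rho)\,ds .
\]
From \eqref{E} and \eqref{F},
\begin{equation}\label{W0}
\pa_tW=\Delta\big(p(\rho)-p(\rho^*)\big)+\e^2\dive\dive(q\otimes u),\qquad W(0)=\rho_0-\rho_0^*-\e\dive(\rho_0v_0).
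\end{equation}
Since $p(\rho)-p(\rho^*)=a(W+\e^2\dive q)$, this can be written as
\begin{equation}\label{W}
\pa_tW-\Delta(aW)=\dive\dive F=\dive G+f,
\end{equation}
where
\[
F:=\e^2\big(q\otimes u+a\dive q\ \mathrm{Id}\big),\qquad G:=\e^2\na(a\dive q),\qquad f:=\e^2\dive\dive(q\otimes u).
\]
If $\rho,\rho^*$ are bounded in $H^m_\ul$ and bounded away from zero, then \eqref{prod} gives
\begin{equation}\label{Gf}
\|G\|_{H^{m-2}_\omega}\le C\e^2\|u\|_{H^m_\omega},\qquad \|f\|_{H^{m-2}_\omega}\le C\e^2\|u\|_{L^\infty}\|u\|_{H^m_\omega}.
\end{equation}

\subsection{Weighted energy estimates}
Let $h(\rho):=\int_1^\rho p'(s)s^{-1}ds$, $\sigma:=h(\rho)$ and $b:=p'(\rho)$. System \eqref{E} is equivalent to
\begin{equation}\label{sym}
\pa_t\sigma+u\cdot\na\sigma+b\dive u=0,\qquad \e^2(\pa_tu+u\cdot\na u)+\na\sigma+u=0 .
\end{equation}
Integrating the second equation along the flow of $u$, we get
\begin{equation}\label{char}
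\|u(t)\|_{L^\infty}\le e^{-\frac{t-t_0}{\e^2}}\|u(t_0)\|_{L^\infty}+\frac1{\e^2}\int_{t_0}^te^{-\frac{t-s}{\e^2}}\|\na\sigma(s)\|_{L^\infty}\,ds .
\end{equation}
In the next lemma, only derivatives of the solution are assumed to be small.

\begin{lemma}\label{Ldamp}
There exist $\kappa_0,\mu_0\in(0,1]$ and $C,c>0$, depending only on $d,m,p,M$, with the following property. Let $\e\le1$ and $0\le\mu\le\mu_0$, and suppose that on $[t_0,t]$
\[
\tfrac1{2M}\le\rho\le2M,\qquad |v|\le2M,\qquad \|\na(\sigma,v)\|_{H^{m-1}_\ul}\le\kappa_0 .
\]
Then, with $A_0:=\|\na(\sigma,v)(t_0)\|^2_{H^{m-1}_\omega}$,
\begin{align}
\|\na(\sigma,v)(t)\|^2_{H^{m-1}_\omega}&\le Ce^{-c(t-t_0)}A_0+C\int_{t_0}^te^{-c(t-s)}\|\na\sigma\|^2_{L^2_\omega}\,ds,\label{d1}\\
\int_{t_0}^t\|\na(\sigma,u)\|^2_{H^{m-1}_\omega}\,ds&\le CA_0+C\int_{t_0}^t\|\na\sigma\|^2_{L^2_\omega}\,ds.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
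The constants in this proof do not depend on $\kappa_0,\mu\le1$. Write $\sigma_\alpha=\pa^\alpha\sigma$, $u_\alpha=\pa^\alpha u$ and $e_\alpha=\sigma_\alpha^2/b+\e^2|u_\alpha|^2$. With sums over $1\le|\alpha|\le m$, set
\[
X^2:=\sum\|\sigma_\alpha\|_{L^2_\omega}^2,\qquad Y^2:=\sum\|u_\alpha\|_{L^2_\omega}^2,\qquad \mE:=\sum\int\omega e_\alpha\,dx\simeq X^2+\e^2Y^2 .
\]
We differentiate \eqref{sym} and use $(\pa_t+u\cdot\na)b=-\rho p''(\rho)\dive u$. This gives
\begin{equation}\label{id}
\begin{aligned}
&\pa_te_\alpha+\dive(e_\alpha u+2\sigma_\alpha u_\alpha)+2|u_\alpha|^2\\
&\qquad=\Big(e_\alpha+\frac{\rho p''(\rho)}{b^2}\sigma_\alpha^2\Big)\dive u-\frac2b\sigma_\alpha\mR^1_\alpha-2u_\alpha\cdot\mR^2_\alpha,
\end{aligned}
\end{equation}
where
\[
\mR^1_\alpha=[\pa^\alpha,u]\cdot\na\sigma+[\pa^\alpha,b]\dive u,\qquad \mR^2_\alpha=\e[\pa^\alpha,v]\cdot\na u .
\]
We apply \eqref{prod}, always placing the derivatives of $\sigma$, $b$ and $v$ in the uniformly local norm. We obtain
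\[
\|\mR^1_\alpha\|_{L^2_\omega}+\|\mR^2_\alpha\|_{L^2_\omega}+\|\sigma_\alpha\dive u\|_{L^2_\omega}\le C\kappa_0Y,\qquad \e^2|\dive u|\le C\kappa_0 .
\]
After multiplication by $\omega$ and integration, the flux in \eqref{id} contributes at most $\mu\|u\|_{L^\infty}\mE+2\mu XY$. By \eqref{char},
\[
\|u(s)\|_{L^\infty}\le C\lambda(s)+C\kappa_0,\qquad \lambda(s):=\e^{-1}e^{-(s-t_0)/\e^2}.
\]
Therefore
\begin{equation}\label{en}
\mE'+2Y^2\le C(\kappa_0+\mu)(X^2+Y^2)+C\lambda\mE .
\end{equation}

To recover dissipation for $\sigma$, let
\[
\mI:=\e^2\sum_{1\le|\beta|\le m-1}\int\omega\,u_\beta\cdot\na\sigma_\beta\,dx,\qquad |\mI|\le C\mE .
\]
Integration by parts gives
\[
\mI'=\sum_\beta\int\Big(\omega\,\e^2\pa_tu_\beta\cdot\na\sigma_\beta-\e\dive(\omega u_\beta)\,\e\pa_t\sigma_\beta\Big)dx .
\]
Here $\e^2\pa_tu_\beta=-\na\sigma_\beta-u_\beta-\e\pa^\beta(v\cdot\na u)$ and $\e\pa_t\sigma=-v\cdot\na\sigma-\e b\dive u$. Since $v$ and $b$ are bounded in $H^{m-1}_\ul$, \eqref{prod} yields
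\[
\mI'+\sum_\beta\|\na\sigma_\beta\|^2_{L^2_\omega}\le CY(X+Y).
\]
The sum on the left is at least $X^2-\|\na\sigma\|_{L^2_\omega}^2$, so
\begin{equation}\label{cr}
\mI'+\tfrac12X^2\le CY^2+\|\na\sigma\|^2_{L^2_\omega}.
\end{equation}

We add $\eta$ times \eqref{cr} to \eqref{en}. We first fix $\eta$ small, and then $\kappa_0,\mu_0$ small. The functional $\mathcal L=\mE+\eta\mI\simeq\mE$ then satisfies
\[
\mathcal L'+c(X^2+Y^2)\le\|\na\sigma\|^2_{L^2_\omega}+C\lambda\mathcal L .
\]
Since $\int_{t_0}^\infty\lambda=\e\le1$ and $\mathcal L\le C(X^2+Y^2)$, both estimates follow.
\end{proof}

For the rest of this section we take $\mu=\mu_0$.

\subsection{Estimates on the parabolic scale}
Let $\kappa:=\kappa_0/C_1$, with $C_1$ from \eqref{mono}. For $\theta\in(0,1)$, to be chosen later, define
\[
r(t):=\theta R(t),\qquad N(t):=r(t)\|\na(\sigma,v)(t)\|_{m-1,r(t)} .
\]
By \eqref{mono}, $N(0)\le C\theta$. Our bootstrap assumption is that the solution exists on $[0,T]$ and satisfies there
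\begin{equation}\label{H}
\tfrac1{2M}\le\rho\le2M,\qquad N\le\kappa .
\end{equation}
Until $\theta$ is fixed, $C$ is independent of $\theta$ while $C_\theta$ may depend on it. Neither depends on $T$. We always assume that $\e$ is small in terms of $\theta$, and in particular that $\e\le\theta$. Finally, set
\[
t_-:=\max\{0,(t-1)/2\},\qquad J(t):=[t_-,t],
\]
so that $R(t)\le\sqrt2R(t_-)$.

\begin{lemma}\label{Lscale}
Under \eqref{H}, we have $|v|\le2M$ and, for $t\le T$,
\begin{gather}
\|u(t)\|_{L^\infty}\le M\e^{-1}e^{-t/\e^2}+C_\theta/R(t),\label{s1}\\
N(t)\le C\theta+C\sup_{s\le t}r(s)\|\na\sigma(s)\|_{L^\infty},\label{s2}\\
\sup_y\sum_{j=1}^mR(t)^{2j-d}\int_{J(t)}\|\na^ju\|^2_{L^2(B(y,R(t)))}\,ds\le C_\theta .\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H}, $\|\na\sigma(s)\|_{L^\infty}\le C_\theta/R(s)\le C_\theta\sqrt{1+t-s}/R(t)$ for $s\le t$. Inserting this in \eqref{char} gives \eqref{s1}. Hence $|v|\le M+C_\theta\e\le2M$.

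Now rescale by $r(t_-)$. By \eqref{mono} and the choice of $\kappa$, Lemma \ref{Ldamp} applies on the image of $J(t)$. This interval has length at most $\theta^{-2}$, with equality if $t\ge1$. Taking the supremum over $y$ in \eqref{d1} and using \eqref{mono} again, we get
\[
N(t)\le Ce^{-c(t-t_-)/r(t_-)^2}N(t_-)+C\sup_{s\in J(t)}r(s)\|\na\sigma(s)\|_{L^\infty}.
\]
The first term is at most $CN(0)\le C\theta$ if $t\le1$, and at most $Ce^{-c/\theta^2}\le C\theta$ if $t\ge1$. This proves \eqref{s2}. In the same way, \eqref{d2} gives \eqref{s3} with $r(t_-)$ in place of $R(t)$. Since $R(t)\le\sqrt2\,\theta^{-1}r(t_-)$, a covering gives \eqref{s3}.
\end{proof}

\subsection{Low-order error estimates}

\begin{lemma}\label{Lweak}
Assume \eqref{H} and $(\rho_0^*,0)\in\mD_M$. For $t\le T$, let $R=R(t)$ and $W_R(s,x)=W(R^2s,Rx)$. Then, uniformly in the center $y$ of $\phi=\omega^{1/2}$,
\[
\|\phi W_R(t/R^2)\|_{H^{-1}}+\|\phi W_R\|_{L^2(0,t/R^2;L^2)}\le C\|\rho_0-\rho_0^*\|_{L^\infty}+C_\theta\frac\e R .
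\]
\end{lemma}

\begin{proof}
By \eqref{H} and \eqref{s1},
\[
|F(s)|\le C\e^2\big(|u|^2+|\na\rho|^2+|\na u|\big)\le Ce^{-2s/\e^2}+\frac{C_\theta\e^2}{1+s}+C\e^2|\na u| .
\]
Cover $[0,t]$ by the finitely many intervals $J(t_i)$, where $t_0=t$ and $t_{i+1}=(t_i)_-$, stopping when $t_i\le1$. Cover a ball of radius $R$ by $C(R/R(t_i))^d$ balls of radius $R(t_i)$. Then \eqref{s3} with $j=1$ gives
\[
\sup_yR^{-d}\int_0^t\!\int_{B(y,R)}|\na u|^2\le C_\theta\sum_iR(t_i)^{-2}\le C_\theta .
\]
Consequently $\sup_yR^{-d}\int_0^t\int_{B(y,R)}|F|^2\le C_\theta\e^2$. The function $F_R(s,x)=F(R^2s,Rx)$ therefore satisfies
\[
\|\phi F_R\|_{L^2(0,t/R^2;L^2)}\le C_\theta\e/R .
\]
Moreover,
\[
W_R(0)=(\rho_0-\rho_0^*)(R\,\cdot)-\frac\e R\dive\big[(\rho_0v_0)(R\,\cdot)\big],
\]
so $\|\phi W_R(0)\|_{H^{-1}}\le C\|\rho_0-\rho_0^*\|_{L^\infty}+C\e/R$. We conclude by applying Lemma \ref{LH-1} to the rescaled equation \eqref{W} on $[0,t/R^2]\subset[0,1]$.
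\end{proof}

\subsection{Global existence}\label{Sglob}
Assume \eqref{H} and take $\rho_0^*=\rho_0$. Fix $t\le T$ and write $R=R(t)$, $r=r(t)$. Let $\chi_\ell$ be a standard mollifier supported in $B(0,\ell)$, with $\ell=\theta r=\theta^2R$.

Testing $W_R$ against translates of $\chi_{\theta^2}$, Lemma \ref{Lweak} gives $|W(t)*\chi_\ell|\le C_\theta\e$. Also $|\e^2\dive q|=\e|\dive(\rho v)|\le C_\theta\e$. By \eqref{H} and \eqref{DG},
\[
|\tilde\rho-\tilde\rho*\chi_\ell|\le\ell\|\na\rho\|_{L^\infty}+C(\ell/R)^\nu\le C\theta^\nu .
\]
Thus
\begin{equation}\label{close}
\|\tilde\rho(t)\|_{L^\infty}\le C\varpi,\qquad \varpi:=\theta^\nu+C_\theta\e ,
\end{equation}
and we may assume that $\varpi\le1$.

By \eqref{close} and \eqref{DG}, the function $\hat\sigma:=\sigma(t,r\,\cdot)$ has oscillation at most $C\varpi$ on every unit ball. By \eqref{H}, $\|\na\hat\sigma\|_{C^{1/4}}\le C$. Comparing $\na\hat\sigma$ with difference quotients of step $\varpi^{4/5}$, we find
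\[
r\|\na\sigma(t)\|_{L^\infty}=\|\na\hat\sigma\|_{L^\infty}\le C\varpi^{1/5}.
\]
Hence \eqref{s2} gives
\begin{equation}\label{impr}
N\le C\varpi^{1/5}\quad\text{and}\quad M^{-1}-C\varpi\le\rho\le M+C\varpi\qquad\text{on }[0,T].
\end{equation}
We can make $\varpi$ as small as we wish by choosing first $\theta$ and then $\e_0$, both independently of $T$.

Let $T^*$ be the supremum of the times $T$ for which \eqref{H} holds, and suppose that $T^*<\infty$. By \eqref{H}, Lemma \ref{Lscale} and Proposition \ref{Ploc}, the solution extends beyond $T^*$. It is Lipschitz in time, so the density bounds in \eqref{H} persist near $T^*$.

The function $N$ need not be continuous. However, near $T^*$ it is comparable to $(\sup_y\mE)^{1/2}$, computed for the solution rescaled by $r(T^*)$, with constants independent of $\theta$ and $\e$. By \eqref{id}, $\mE$ is locally Lipschitz in time, uniformly in $y$, so $\sup_y\mE$ is continuous. Therefore \eqref{impr} gives $N\le C\varpi^{1/5}\le\kappa$ slightly beyond $T^*$. If $T^*=0$, the same follows from $N(0)\le C\theta$. This is a contradiction, and so $T^*=\infty$.

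From now on $\theta$ is fixed. The bounds \eqref{T1a} follow from \eqref{H}, \eqref{mono} and \eqref{s1}.

We also obtain bounds on the limit. Given $(\rho_0^*,0)\in\mD_M$, solve \eqref{E} with this datum and let $\e\to0$. By Lemma \ref{Lweak}, the densities at time $t$ converge to $\rho^*(t)$ in distributions. Hence
\begin{equation}\label{star}
\|\na\rho^*(t)\|_{m-1,R(t)}\le C/R(t).
\end{equation}

\begin{proof}[Proof of Corollary \ref{C1}]
Rescale by $\lambda=\e/\e_0$, so that the relaxation time becomes $\e_0$. By \eqref{mono}, $\lambda\|\na(\rho_0,v_0)\|_{m-1,\lambda}\le C_1\e_0^{-m}\delta_0$. For small $\delta_0$ the rescaled data lie in $\mD_M$.
\end{proof}

\subsection{Higher-order error estimates}
We prove \eqref{T1b}. Fix $t\ge0$ and rescale by $R=R(t)$, keeping the same names for the unknowns. Let $\e'=\e/R$, let $J'=[s_-,s_+]$ be the image of $J(t)$, and let $\delta$ be the quantity in parentheses in \eqref{T1b}. Fix the center $y$ of the weight. By \eqref{T1a}, \eqref{s3} and \eqref{star},
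\begin{equation}\label{unif}
\sup_{J'}\|(\rho,\rho^*,\e'u)\|_{H^m_\ul}+\int_{J'}\big(\|u\|_{L^\infty}^2+\|u\|^2_{H^m_\omega}\big)\,ds\le C .
\end{equation}

We choose a starting time $s_0$. If $t\le1$, take $s_0=s_-=0$; then $\|W(s_0)\|_{H^{m-1}_\omega}\le C\delta$ by \eqref{W0}. If $t>1$, then $|J'|=\frac12$, and Lemma \ref{Lweak} provides $s_0$ in the first half of $J'$ such that $\|W(s_0)\|_{L^2_\omega}\le C\delta$.

On $[s_0,s_+]$ write $W=W_1+W_2$, where $W_2$ solves \eqref{W} with $W_2(s_0)=0$. Then $W_1$ solves the homogeneous equation. Lemma \ref{LHk}, together with \eqref{Gf} and \eqref{unif}, gives in both cases
\[
\|W_1(s_+)\|_{H^{m-1}_\omega}\le C\delta,\qquad \|W_2(s_+)\|_{H^{m-2}_\omega}\le C\e'^2 .
\]
At time $s_+$ we have $\tilde\rho=W_1+\e'^2\dive q+W_2$, and $\|\e'^2\dive q\|_{H^{m-1}_\ul}\le C\e'$. We mollify at the scale $\e'$. On $B=B(y,1)$,
\begin{align*}
\|\tilde\rho\|_{H^{m-1}(B)}&\le\|\tilde\rho-\tilde\rho*\chi_{\e'}\|_{H^{m-1}(B)}+\|\tilde\rho*\chi_{\e'}\|_{H^{m-1}(B)}\\
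&\le C\e'\|\tilde\rho\|_{H^m_\ul}+C\|W_1\|_{H^{m-1}_\omega}+C\e'+\frac C{\e'}\|W_2\|_{H^{m-2}_\omega}\le C\delta .
\end{align*}
Taking the supremum over $y$ proves \eqref{T1b}.

\subsection{Optimality}
Let $\varphi\in C^\infty(\R)$ be equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Take $\rho_0=\rho_0^*=1$ and $v_0=(\varphi(x_1),0,\dots,0)$. Then $\rho^*=1$. By uniqueness, the solution of \eqref{E} depends only on $(t,x_1)$. Moreover, $W(0)=-\e\varphi'$ has integral $\e$ in $x_1$.

Let $\psi\in C_c^\infty(\R)$ be equal to $1$ on $[-1,1]$. For $t\ge1$ and $A\ge1$, set $L=AR(t)$ and $\psi_L=\psi(\cdot/L)$. By \eqref{W0}, \eqref{T1a} and \eqref{T1b},
\[
\Big|\int W(t)\psi_L\,dx_1-\e\Big|\le\frac CL\int_0^t\big(\|\rho-1\|_{L^\infty}+\e^2\|u\|_{L^\infty}^2\big)\,ds\le\frac{C\e}A .
\]
Since $t\ge1$, integration by parts also gives
\[
\Big|\int\e^2\dive q(t)\,\psi_L\,dx_1\Big|\le C\e^2\|u(t)\|_{L^\infty}\le C\e^2 .
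\]
For $A$ large and $\e$ small, it follows that $\int(\rho(t)-1)\psi_L\,dx_1\ge\e/2$. As $\|\psi_L\|_{L^1}=CAR(t)$, this implies \eqref{T1c}. Theorem \ref{T1} is proved. \qed

\section{Sobolev data: Proof of Theorem \ref{T2}}

\subsection{Uniform estimates}
The data lie in $\mD_{CM}$. Theorem \ref{T1} therefore gives a global solution, and \eqref{H} holds for all times, with $CM$ in place of $M$. By \eqref{mono}, the solution rescaled by the fixed number $\theta$ satisfies the assumptions of Lemma \ref{Ldamp} on $\R^+$. Taking $\mu=0$ and undoing the scaling, we get
\begin{equation}\label{u1}
\|\na(\sigma,v)(t)\|^2_{H^{m-1}}+\int_0^t\|\na(\sigma,u)\|^2_{H^{m-1}}\,ds\le C+C\int_0^t\|\na\sigma\|_{L^2}^2\,ds .
\end{equation}
The physical energy identity
\[
\frac d{dt}\int\Big(\int_1^\rho h(s)\,ds+\frac12\rho|v|^2\Big)dx+\int\rho|u|^2\,dx=0
\]
bounds $(\rho-1,v)$ in $L^\infty L^2$ and $u$ in $L^2L^2$. Next, \eqref{sym} gives
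\begin{align*}
\|\na\sigma\|_{L^2}^2&=-\e\frac d{dt}\langle v,\na\sigma\rangle-\langle u+\e u\cdot\na v,\na\sigma\rangle\\
&\quad+\e\langle\dive v,u\cdot\na\sigma\rangle+\e^2\langle\dive u,b\dive u\rangle ,
\end{align*}
where the brackets denote the $L^2$ product. Since $\na v$ is bounded, we deduce
\[
\int_0^t\|\na\sigma\|_{L^2}^2\,ds\le C+C\e^2\Big(\|\na\sigma(t)\|_{L^2}^2+\int_0^t\|\na u\|_{L^2}^2\,ds\Big).
\]
For small $\e$, the last term is absorbed in \eqref{u1}. This proves \eqref{T2a}, and the same bounds hold with $u$ in place of $q$.

We apply this to the datum $(\rho_0^*,0)$ and let $\e\to0$. The densities converge uniformly to $\rho^*$ by \eqref{T1b}. The momenta then converge to $q^*$ in distributions, by \eqref{E}. Using also $\pa_tq^*=\na(p'(\rho^*)\dive q^*)$, we obtain
\begin{equation}\label{u2}
\|\rho^*-1\|_{L^\infty H^m}+\|\na\rho^*\|_{L^2H^{m-1}}+\|q^*\|_{L^2H^m}+\|\pa_tq^*\|_{L^2H^{m-2}}\le C .
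\end{equation}

In particular, a smooth function $g$ of $(\rho,\rho^*)$ is bounded in $L^\infty(\R^+;H^m_\ul)$, with $\na g$ bounded in $L^2H^{m-1}$. By \eqref{prod},
\begin{equation}\label{mult}
\|gz\|_{Z^k}\le C\|z\|_{Z^k}\quad(0\le k\le m-1),\qquad \|z^2\|_{Z^{m-1}}\le C\|z\|_{Z^{m-1}}^2 .
\end{equation}
Moreover, Lemma \ref{LHk} applies on $J=\R^+$, with $\mu=0$, to the coefficients $a$ and $b^*:=p'(\rho^*)$.

\subsection{First-order error estimates}
Write $W=W_1+W_2$, where $W_2$ solves \eqref{W} with $W_2(0)=0$. By \eqref{Gf} and \eqref{T2a},
\[
\|G\|_{L^2H^{m-2}}+\|f\|_{L^1H^{m-2}}\le C\e^2 .
\]
Lemma \ref{LHk} then gives
\begin{equation}\label{W12}
\|W_1\|_{Z^{m-1}}\le C\delta_\e,\qquad \|W_2\|_{Z^{m-2}}\le C\e^2 .
\end{equation}
Let $P$ be the Fourier projection onto frequencies of length at most $1/\e$, and let $P^\perp=1-P$. Then
\begin{equation}\label{bern}
\|Pz\|_{H^{k+1}}\le C\e^{-1}\|z\|_{H^k},\qquad \|P^\perp z\|_{H^k}\le C\e\|z\|_{H^{k+1}} .
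\end{equation}
We estimate the pressure difference
\[
\pi:=p(\rho)-p(\rho^*)=aW_1+aW_2+\e^2a\dive q .
\]
Its last term is $\mathcal O(\e)$ in $L^\infty H^{m-1}$ and $\mathcal O(\e^2)$ in $L^2H^{m-1}$. Hence \eqref{mult}--\eqref{bern} give $\|P\pi\|_{Z^{m-1}}\le C\delta_\e$. By \eqref{T2a}, \eqref{u2} and \eqref{bern},
\[
\|P^\perp\pi\|_{L^\infty H^{m-1}}+\|P^\perp\na p(\rho^*)\|_{L^2H^{m-1}}\le C\e .
\]

It remains to bound $P^\perp\na p(\rho)$ in $L^2H^{m-1}$. Let $S:=\e^2\dive(q\otimes u)$, so that
\[
\|S\|_{L^\infty H^{m-1}}\le C,\qquad \|S\|_{L^2H^{m-1}}\le C\e .
\]
We take the $H^{m-1}$ product $(\cdot,\cdot)$ of the momentum equation with $P^\perp\na p(\rho)$, and use $\pa_tp(\rho)=-b\dive q$. This gives
\begin{align*}
\|P^\perp\na p(\rho)\|^2_{H^{m-1}}&=-\big(P^\perp q+S,P^\perp\na p(\rho)\big)-\e^2\frac d{dt}\big(P^\perp q,\na p(\rho)\big)\\
&\quad+\e^2\big(P^\perp\dive q,b\dive q\big).
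\end{align*}
By \eqref{bern}, $P^\perp q$ is $\mathcal O(\e)$ in $L^2H^{m-1}$ and $\mathcal O(1)$ in $L^\infty H^{m-1}$. Integrating in time, we obtain $\|P^\perp\na p(\rho)\|_{L^2H^{m-1}}\le C\e$. Since $\tilde\rho=\pi/a$, we conclude that
\begin{equation}\label{pi}
\|\pi\|_{Z^{m-1}}+\|\tilde\rho\|_{Z^{m-1}}\le C\delta_\e .
\end{equation}

For the momentum, define $\mK z(t):=\e^{-2}\int_0^te^{-(t-s)/\e^2}z(s)\,ds$. This operator has norm at most one on $L^2H^k$ and on $L^\infty H^k$. We have
\begin{equation}\label{duh}
q-q_I=-\mK\big(\na p(\rho)+S\big),\qquad \mK z-z=-e^{-\tau}z(0)-\e^2\mK\pa_tz .
\end{equation}
Using the second identity for $Pz$, and the boundedness of $\mK$ for $P^\perp z$, we get from \eqref{bern}
\begin{equation}\label{K}
\|\mK z-z\|_{L^2H^k}\le C\e\big(\|z(0)\|_{H^k}+\|\pa_tz\|_{L^2H^{k-1}}+\|z\|_{L^2H^{k+1}}\big).
\end{equation}
Now $q-q^*-q_I=-\mK(\na\pi+S)+(\mK q^*-q^*)$. Thus \eqref{u2}, \eqref{pi} and \eqref{K} with $k=m-1$ complete the proof of \eqref{T2b}.

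Suppose finally that $\rho_0-\rho_0^*\in\dot H^{-1}$. By \eqref{W0}, $\|W(0)\|_{\dot H^{-1}}\le\|\rho_0-\rho_0^*\|_{\dot H^{-1}}+C\e$ and $\pa_tW\in L^2\dot H^{-1}$. Taking the $\dot H^{-1}$ product of \eqref{W} with $W$ yields
\[
\frac12\frac d{dt}\|W\|^2_{\dot H^{-1}}+\int aW^2\,dx\le C\|F\|_{L^2}\|W\|_{L^2}.
\]
By \eqref{T2a}, both $F$ and $\e^2\dive q$ are $\mathcal O(\e)$ in $L^2L^2$. This gives \eqref{T2d}.

\subsection{Second-order error estimates}
By Taylor's formula, \eqref{mult} and \eqref{pi}, we can write $\pi=b^*\tilde\rho+Q$ with $\|Q\|_{Z^{m-1}}\le C\delta_\e^2$. By \eqref{corr} and \eqref{W0}, the function $z:=W-\rho_1$ satisfies
\[
\pa_tz-\Delta(b^*z)=\Delta\big(Q+\e^2b^*\dive q\big)+f,\qquad z(0)=0 .
\]
Lemma \ref{LHk} gives
\[
\|z\|_{Z^{m-2}}\le C\delta_\e^2,\qquad \|\rho_1\|_{Z^{m-1}}\le C\delta_\e .
\]
The function $q':=q-q_I$ is bounded in $L^2H^m$ by \eqref{T2a}, and in $L^\infty H^{m-1}$ by \eqref{duh}. Hence $\|\dive q'\|_{Z^{m-2}}\le C$. The density estimate in \eqref{T2c} follows, because
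\[
\tilde\rho-\rho_1-\e^2\dive q_I=z+\e^2\dive q'.
\]

For the momentum, let $\approx$ denote equality up to $\mathcal O(\delta_\e^2)$ in $L^2H^{m-2}$. We have
\[
\na p(\rho)=-q^*-q_1+\na\big(b^*z+\e^2b^*\dive q+Q\big)\approx-q^*-q_1 .
\]
By \eqref{duh}, it follows that
\begin{equation}\label{qexp}
q\approx q_I+\mK q^*+\mK q_1-\mK S .
\end{equation}
We expand the last three terms. First, \eqref{duh} and \eqref{u2} give $\mK q^*\approx q^*+e^{-\tau}\na p(\rho_0^*)$.

Second, the identity $\pa_t(b^*\rho_1)=-p''(\rho^*)\rho_1\dive q^*-b^*\dive q_1$ and the bound on $\rho_1$ show that
\[
\|q_1(0)\|_{H^{m-2}}+\|\pa_tq_1\|_{L^2H^{m-3}}+\|q_1\|_{L^2H^{m-1}}\le C\delta_\e .
\]
So \eqref{K} with $k=m-2$ gives $\mK q_1\approx q_1$.

Third,
\[
S-e^{-2\tau}S(0)=\e^2\dive\Big[\frac{q'\otimes q+q_I\otimes q'}\rho\Big]+\e^2\dive\Big[\Big(\frac1\rho-\frac1{\rho_0}\Big)q_I\otimes q_I\Big].
\]
The first bracket is bounded in $L^2H^{m-1}$. Since $\|\rho(t)-\rho_0\|_{H^{m-1}}\le C\sqrt t\,\|q\|_{L^2H^m}$, the second term has $H^{m-2}$ norm at most $C\sqrt t\,e^{-2t/\e^2}$. This is $\mathcal O(\e^2)$ in $L^2(\R^+)$. Therefore $\mK S\approx(e^{-\tau}-e^{-2\tau})S(0)$, where $S(0)=\dive(\rho_0v_0\otimes v_0)$.

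Substituting these three expansions in \eqref{qexp} gives $q\approx q^*+q_1+q_L$. Theorem \ref{T2} is proved. \qed

\section{Critical velocities: Proof of Theorem \ref{T3}}

In this section constants may depend on $\rho_0$ and $\xi$.

\subsection{The pressureless layer}
We use the time $\tau=t/\e^2$ and the unknown $w:=\e^2u$, and we regard $b$ as a function of $\sigma$. System \eqref{sym} becomes
\begin{equation}\label{fast}
\pa_\tau\sigma+w\cdot\na\sigma+b(\sigma)\dive w=0,\qquad \pa_\tau w+w\cdot\na w+\e^2\na\sigma+w=0,
\end{equation}
with $w(0)=\xi$. Let $s=1-e^{-\tau}$ and $\Phi_s(x):=x+s\xi(x)$. As long as $D(s)>0$, the map $\Phi_s$ is a bi-Lipschitz diffeomorphism of $\R^d$, by Hadamard's theorem. The solution of \eqref{fast} with $\e=0$ is then $(\bar\sigma,\bar w)$, where $\bar\sigma=h(\bar\rho)$ and
\[
\bar w(\tau,\Phi_s(x))=e^{-\tau}\xi(x),\qquad \bar\rho(\tau,\Phi_s(x))=\frac{\rho_0(x)}{\det\na\Phi_s(x)} .
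\]
Consider an interval $[0,\bar\tau)$, with $\bar\tau\le\infty$, on which $D(1-e^{-\tau})$ has a positive lower bound. On this interval $\bar\rho\ge c$, and the chain rule and Sobolev product estimates give
\begin{equation}\label{bar}
\|\bar\rho\|_{H^{m+1}_\ul}\le C,\qquad \|\bar w\|_{H^{m+2}_\ul}+\|\pa_\tau\bar\rho\|_{H^m_\ul}\le Ce^{-\tau}.
\end{equation}

\subsection{Error estimates in the layer}
Set $\zeta:=\sigma-\bar\sigma$, $z:=(w-\bar w)/\e$ and $L:=\log(1/\e)$.

\begin{lemma}\label{Llayer}
For small $\e$, the solution exists for $\tau\in[0,\bar\tau)\cap[0,L]$, and there
\[
\|(\zeta,z)\|_{H^m_\ul}\le C\e L,\qquad \|\zeta\|_{H^{m-1}_\ul}\le C\e^2L^2 .
\]
\end{lemma}

\begin{proof}
The pair $(\zeta,z)$ vanishes at $\tau=0$ and solves
\begin{align*}
\pa_\tau\zeta+w\cdot\na\zeta+\e b(\sigma)\dive z&=-\e z\cdot\na\bar\sigma-\big(b(\sigma)-b(\bar\sigma)\big)\dive\bar w,\\
\pa_\tau z+w\cdot\na z+\e\na\zeta+z&=-z\cdot\na\bar w-\e\na\bar\sigma .
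\end{align*}
Let $\mY:=\|(\zeta,z)\|_{H^m_\ul}$. Assume that $\mY$ is below a small constant, so that $\rho$ stays in a compact subset of $(0,\infty)$. Then $\|w\|_{H^m_\ul}\le C(e^{-\tau}+\e)$.

As in \eqref{id}, we differentiate in time the quantity
\[
\sum_{|\alpha|\le m}\int\omega\big(|\pa^\alpha\zeta|^2/b+|\pa^\alpha z|^2\big)\,dx,\qquad \mu=1 .
\]
The terms of order $m+1$ combine into a divergence, and the damping has a favorable sign. By \eqref{prod} and \eqref{bar}, the source $\e\na\bar\sigma$ contributes at most $C\e\mY$. Every other term contains a factor $w$, $\bar w$ or $\e$, and contributes at most $C(e^{-\tau}+\e)\mY^2$. Integrating and taking the supremum over $y$, we find
\[
\mY(\tau)^2\le C\int_0^\tau\big((e^{-\tau'}+\e)\mY^2+\e\mY\big)\,d\tau' .
\]
We use $\e\mY\le\e^2L+\mY^2/L$. For $\tau\le L$, Gr\"onwall's lemma then gives $\mY\le C\e L$. This improves the assumed bound, and the solution is continued as in Section \ref{Sglob}.

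We now regard the first equation as a transport equation with $\e b\dive z$ as a source. The weighted $H^{m-1}$ estimate gives
\[
\|\zeta(\tau)\|_{H^{m-1}_\ul}\le C\int_0^\tau\big((e^{-\tau'}+\e)\|\zeta\|_{H^{m-1}_\ul}+\e\mY\big)\,d\tau',
\]
which yields the second bound.
\end{proof}

\subsection{Conclusion}
Suppose that $D>0$ on $[0,1]$. Since $D$ is continuous, we may take $\bar\tau=\infty$. The datum $\rho_0^*$ of the theorem is the limit of $\bar\rho(\tau)$ as $\tau\to\infty$, and it belongs to $H^{m+1}_\ul$. Let $t_\e:=\e^2L$ and recall that $v=\bar w/\e+z$. Since $e^{-L}=\e$, \eqref{bar} and Lemma \ref{Llayer} give
\[
(\rho,v)(t_\e)\in\mD_M,\qquad \|\rho(t_\e)-\rho_0^*\|_{H^{m-1}_\ul}\le C\e,
\]
for some $M$ independent of $\e$. We apply Theorem \ref{T1} from time $t_\e$. The solution is global, the density has uniform positive lower and upper bounds, and
\[
\|\rho(t_\e+t)-\rho^*(t)\|_{L^\infty}\le C\e\qquad\text{for all }t\ge0 .
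\]
By \eqref{star} with $m+1$ in place of $m$, the derivative $\pa_t\rho^*=\Delta p(\rho^*)$ is bounded. Hence $\|\rho^*(t_\e+t)-\rho^*(t)\|_{L^\infty}\le Ct_\e\le C\e$. This proves (i).

Otherwise, let $s_*\in(0,1]$ be the first zero of $D$. Fix $s<s_*$ and let $\tau=-\log(1-s)$. Lemma \ref{Llayer} applies with some $\bar\tau>\tau$. It shows that the solution exists up to time $\e^2\tau$ for small $\e$, and that
\[
\lim_{\e\to0}\|\rho^\e(\e^2\tau)\|_{L^\infty}=\|\bar\rho(\tau)\|_{L^\infty}\ge\frac{\inf\rho_0}{D(s)} .
\]
Letting $s\uparrow s_*$ proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{CJ} Y.-P. Choi and J. Jung. Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system. arXiv:2606.04693, 2026.

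\bibitem{CG} J.-F. Coulombel and T. Goudon. The strong relaxation limit of the multidimensional isothermal Euler equations. \emph{Trans. Amer. Math. Soc.}, 359:637--648, 2007.

\bibitem{CBD} T. Crin-Barat and R. Danchin. Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit. \emph{Math. Ann.}, 386:2159--2206, 2023.

\bibitem{CPS} T. Crin-Barat, Y.-J. Peng and L.-Y. Shou. Global convergence rates in the relaxation limits for the compressible Euler and Euler--Maxwell systems in Sobolev spaces. arXiv:2506.04103, 2025.

\bibitem{HL} L. Hsiao and T.-P. Liu. Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping. \emph{Comm. Math. Phys.}, 143:599--605, 1992.

\bibitem{JR} S. Junca and M. Rascle. Strong relaxation of the isothermal Euler system to the heat equation. \emph{Z. Angew. Math. Phys.}, 53:239--264, 2002.

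\bibitem{Kato} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 58:181--205, 1975.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LT} C. Lattanzio and A. E. Tzavaras. Relative entropy in diffusive relaxation. \emph{SIAM J. Math. Anal.}, 45:1563--1584, 2013.

\bibitem{LPZ} Y. Li, Y.-J. Peng and L. Zhao. Convergence rate from hyperbolic systems of balance laws to parabolic systems. \emph{Appl. Anal.}, 100:1079--1095, 2021.

\bibitem{LC} C. Lin and J.-F. Coulombel. The strong relaxation limit of the multidimensional Euler equations. \emph{NoDEA Nonlinear Differential Equations Appl.}, 20:447--461, 2013.

\bibitem{LiuT} H. Liu and E. Tadmor. Spectral dynamics of the velocity gradient field in restricted flows. \emph{Comm. Math. Phys.}, 228:435--466, 2002.

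\bibitem{Majda} A. Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{MM} P. Marcati and A. Milani. The one-dimensional Darcy's law as the limit of a compressible Euler flow. \emph{J. Differential Equations}, 84:129--147, 1990.

\bibitem{MZ} C. Mascia and K. Zumbrun. Stability of large-amplitude shock profiles of general relaxation systems. \emph{SIAM J. Math. Anal.}, 37:889--913, 2005.

\bibitem{Peng} Y.-J. Peng. Global large smooth solutions for isothermal Euler equations with damping and small parameter. \emph{J. Funct. Anal.}, 287, 2024.

\bibitem{PSX} Y.-J. Peng, L.-Y. Shou and J. Xu. Global relaxation limit for the one-fluid Euler--Poisson system with large smooth data. arXiv:2606.18015, 2026.

\bibitem{SK} Y. Shizuta and S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.}, 14:249--275, 1985.

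\bibitem{STW} T. C. Sideris, B. Thomases and D. Wang. Long time behavior of solutions to the 3D compressible Euler equations with damping. \emph{Comm. Partial Differential Equations}, 28:795--816, 2003.

\bibitem{Zhao} H. Zhao. Convergence to strong nonlinear diffusion waves for solutions of $p$-system with damping. \emph{J. Differential Equations}, 174:200--236, 2001.

\end{thebibliography}

\end{document}
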